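\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PsAut}{\mathrm{PsAut}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Yg}{Y^{\mathrm{gen}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

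\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the deformation invariance of the cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lutz's theorem that the nef and the movable cone conjecture for a smooth Calabi--Yau threefold depend only on its deformation class. We work over an algebraic curve and replace the Weyl groups of the original proof by a piecewise linear map coming from the minimal model program. For the movable cone, the argument is valid in every dimension.
\end{abstract}
\maketitle

\section{Introduction}
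Much of the birational geometry of a projective manifold $Y$ is recorded by two convex cones in $N^1(Y)$, the nef cone $\Nef(Y)$ and the closed movable cone $\overline{\Mov}(Y)$. We study them for Calabi--Yau manifolds. In this paper these are the smooth connected complex projective varieties of dimension $n\geq 3$ with $K_Y\sim 0$ and $h^1(\cO_Y)=h^2(\cO_Y)=0$. Neither cone need be polyhedral, but Morrison and Kawamata proposed that both are polyhedral up to symmetry. Write $\Nef^+(Y)$ and $\Mov^+(Y)$ for the convex hulls of their rational points, and $\PsAut(Y)$ for the group of birational self-maps of $Y$ that are isomorphisms in codimension one.

\begin{conjecture}[nef cone conjecture \cite{Mor93}]
There is a rational polyhedral fundamental domain for $\Aut(Y)$ in $\Nef^+(Y)$.
\end{conjecture}
\begin{conjecture}[movable cone conjecture \cite{Mor96, Kaw97}]
There is a rational polyhedral fundamental domain for $\PsAut(Y)$ in $\Mov^+(Y)$.
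\end{conjecture}

The model for both statements is Sterk's theorem on K3 surfaces \cite{Ste85}. In higher dimension they are known for special classes, such as the hypersurfaces of \cite{CO15, Wan22}. Lutz \cite[Theorem 1.1]{Lut24} proved that for threefolds each conjecture is invariant under deformation. His result is the case $n=3$ of the following theorem.

\begin{theorem}\label{thm:main}
Let $Y$ and $Y'$ be deformation-equivalent Calabi--Yau manifolds of dimension $n$.
\begin{enumerate}
\item The movable cone conjecture holds for $Y$ if and only if it holds for $Y'$.
\item If $n=3$, the nef cone conjecture holds for $Y$ if and only if it holds for $Y'$.
\end{enumerate}
\end{theorem}

Lutz starts from Wilson's classification of the divisorial contractions of a Calabi--Yau threefold and of their deformations \cite{Wil92}. He attaches Coxeter groups to the surfaces that fail to deform, realizes the reflections by flops of the Kuranishi family, and uses intersection cohomology to let these groups act on $H^3(Y,\ZZ)$. This yields an explicit description of how the cones jump, which he has since carried over to other threefolds \cite{Lut26}.

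Our point is that Theorem~\ref{thm:main} does not require such a description. We use no classification of contractions, no reflection groups, no intersection cohomology and no structure theory of threefold flops, and we need only the algebraic minimal model program (MMP) over a curve. This is why (1) comes out in all dimensions. To our knowledge it is new for $n\geq 4$.

\subsection*{Outline of proof}
We reduce to a family $\cY\to T$ over a smooth algebraic curve, and compare a closed fiber $Y$ with the geometric generic fiber $\Yg$. After a finite base change they have the same N\'eron--Severi space $V$. We write $A(\cdot)$ for the ample cone and $M(\cdot)$ for the interior of the movable cone.

A class $x\in M(\Yg)$ becomes nef on some small modification $\cX$ of $\cY$. A count of Picard numbers shows that the central fiber of $\cX$ is a small modification of $Y$. We restrict $x$ to this fiber, move the result back to $Y$, and call it $f(x)$.

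\begin{theorem}\label{thm:fold}
This gives a well-defined map $f\colon M(\Yg)\to\Mov^+(Y)$ with the following properties.
\begin{enumerate}
\item $M(Y)\subset M(\Yg)$, and $f$ is the identity on $M(Y)$.
\item A birational self-map $\Theta$ of $\cY$ over $T$ induces an element $\theta\in\PsAut(Y)$, and $f\circ\Theta_*=\theta_*\circ f$.
\item Every rational polyhedral cone $\Pi\subset\overline{\Mov}(\Yg)$ is a finite union of rational polyhedral cones $\Pi_k$ such that $f$ agrees on $\Pi_k\cap M(\Yg)$ with a rational linear map $w_k$.
\item If $n=3$, then $f(A(\Yg))\subset\Nef^+(Y)$.
\end{enumerate}
\end{theorem}

Thus $f$ folds the generic cone onto the special one. It carries a fundamental domain for $\Yg$ into a polyhedral cone whose translates cover the open cone of $Y$, and this gives one implication. For the other we need one more fact, proved with periods in Section~\ref{sec:marked}: only finitely many deformations of $Y$ arise from small modifications of $\cY$.

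Several ideas are taken from \cite{Lut24}: to compare $Y$ with a generic fiber by a relative MMP, to minimize the degree with respect to a polarization, to obtain finiteness from the Hodge--Riemann relations and infinitesimal Torelli, and to conclude with Looijenga's criterion \cite{Loo14}. No result of \cite{Lut24} is used. The proof of Theorem~\ref{thm:fold}(3) is a variant of Looijenga's construction of Dirichlet domains. Restricting an MMP to a central fiber is a technique of \cite{KM92, dFH11}, and related finiteness theorems are deduced from periods in \cite{Sze99, Ser26}. For the behaviour of the cones over a sufficiently small Zariski open subset of the base, see \cite{CLLZ25}.

\section{Preliminaries}\label{sec:prelim}
A small $\QQ$-factorial modification (SQM) is a birational map which is an isomorphism in codimension one, between normal $\QQ$-factorial varieties projective over a given base. Strict transform under an SQM identifies N\'eron--Severi spaces and preserves movable classes and volumes. A movable class is a nonnegative combination of classes of linear systems without fixed divisors. The curves on which it is negative therefore lie in a closed subset of codimension at least two.

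\begin{lemma}\label{lem:ample}
Let $\alpha\colon X\dashrightarrow X'$ be an SQM of projective varieties which commutes with morphisms to a variety $B$, possibly a point. If some class ample over $B$ corresponds under $\alpha$ to a class nef over $B$, then $\alpha$ is an isomorphism.
\end{lemma}
\begin{proof}
The relatively ample cone is open, and it is dense in the relatively nef cone. So some Cartier divisor is ample over $B$ on both sides, and both varieties are the relative $\mathrm{Proj}$ of its section algebra.
\end{proof}

We use the MMP in the following form, and call it the $x$-MMP.

\begin{theorem}[{\cite[Corollary 1.4.2, Theorem 3.9.1]{BCHM}, \cite[Theorem 1]{Kaw91}}]\label{thm:mmp}
Let $\cX$ be a $\QQ$-factorial terminal variety, projective and surjective over a smooth curve $T$, with $K_\cX$ pulled back from $T$. Let $x\in N^1(\cX/T)$ be big on the generic fiber. After finitely many flips and divisorial contractions of $x$-negative extremal rays over $T$, the class $x$ becomes a nonnegative combination of Cartier classes that are nef over $T$. The exceptional locus of each extremal contraction is covered by contracted rational curves.
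\end{theorem}
The cited results are applied to the klt pair $(\cX,\epsilon D)$, where $D\geq0$ represents $x$ and $0<\epsilon\ll1$.

Two Calabi--Yau manifolds are deformation-equivalent if they are linked by a chain of smooth proper families of Calabi--Yau manifolds over connected complex spaces. The next two lemmas are standard reductions.

\begin{lemma}\label{lem:curves}
Deformation-equivalent Calabi--Yau manifolds are linked by a chain of smooth projective families of Calabi--Yau manifolds over smooth connected algebraic curves.
\end{lemma}
\begin{proof}
It suffices to link a fiber $Y$ of an analytic family to all nearby fibers. A very ample line bundle on $Y$ extends to a neighbourhood because $h^2(\cO_Y)=0$, and its sections extend by Kodaira vanishing. Hence $Y$ and the nearby fibers lie in one connected component of the open subset of a Hilbert scheme that parametrizes smooth varieties. All members of this component are Calabi--Yau, since the Hodge numbers and the vanishing of the integral class $c_1$ are locally constant. The component is quasi-projective, so any two of its points are joined by a chain of irreducible curves. Normalize these curves.
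\end{proof}

Let $\pi\colon\cY\to T$ be such a family over a curve. Let $K=\CC(T)$, and let $\Yg=\cY_{\bar K}$ be the geometric generic fiber. By a finite base change we mean replacing $T$ with its normalization in a finite extension of $K$. This changes neither $\Yg$ nor the varieties occurring as closed fibers.

\begin{lemma}\label{lem:pic}
After a finite base change, and after any further one, restriction identifies $\Pic(\cY)/\pi^*\Pic(T)$ with $\Pic(\Yg)$ and with $\Pic(Y_t)$ for every closed point $t\in T$.
\end{lemma}
\begin{proof}
Since $h^1(\cO)=0$, the group $\Pic(\Yg)$ is finitely generated and does not grow under field extension. After a finite base change its generators are defined over $K$. It then equals $\Pic(\cY_F)$ for every field $F\supset K$. As $\cY$ is smooth with integral fibers, $\Pic(\cY)/\pi^*\Pic(T)=\Pic(\cY_K)$. For the same reason $\Pic(\cY_R)=\Pic(\cY_F)$, where $R=\widehat{\cO}_{T,t}$ and $F$ is its fraction field. Finally $\Pic(\cY_R)=\Pic(Y_t)$ by Grothendieck's existence theorem, because line bundles lift uniquely to every order when $h^1(\cO)=h^2(\cO)=0$.
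\end{proof}

From now on we fix a family satisfying Lemma~\ref{lem:pic} and a closed point $0\in T$ with fiber $Y$. We put
\[
V=N^1(\cY/T)=N^1(\Yg)=N^1(Y)=\Pic(Y)_\RR,
\]
and let $V_\ZZ\subset V$ be the lattice of classes of line bundles.

\section{The movable cone in a one-parameter family}\label{sec:fold}
\subsection{Models of the total space}
\begin{definition}
A \emph{model} is an SQM $\Phi\colon\cY\dashrightarrow\cX$ over $T$. We write $X$ for the fiber of $\cX$ over $0$ and $X^\gen$ for its geometric generic fiber. We identify $N^1(\cX/T)$ with $V$ by $\Phi_*$, and say that $x\in V$ is nef on $\cX$ if $\Phi_*x$ is nef over $T$.
\end{definition}

Since $\Phi$ is an isomorphism in codimension one, the fibers of $\cX$ are integral and $\Phi$ induces a birational map $\phi\colon Y\dashrightarrow X$. Since ampleness is an open condition in families, for $x\in V$ we have
\begin{equation}\label{eq:open}
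x|_X\text{ nef}\ \Longrightarrow\ x|_{X^\gen}\text{ nef}\ \Longrightarrow\ x\in\overline{\Mov}(\Yg).
\end{equation}

\begin{lemma}\label{lem:central}
For every model, $\cX$ is terminal, $\phi$ is an SQM, and the restriction map $V\to N^1(X)$ is an isomorphism.
\end{lemma}
\begin{proof}
The divisors $K_\cY$ and $Y$ are pulled back from $T$, so $K_\cX$ and $X$ are the pullbacks of the same divisors. Moreover, the same divisorial valuations are exceptional over $\cY$ and over $\cX$. Comparing discrepancies, $\cX$ is terminal and $(\cX,X)$ is plt. By \cite[5.50, 5.51]{KM98}, $X$ is normal and klt. By adjunction $K_X\sim0$, so $X$ is canonical.

The volume forms of $X$ and $Y$ thus pull back to regular, hence proportional, $n$-forms on a common resolution. This form vanishes along every divisor exceptional over the smooth variety $Y$, and along no divisor of $X$. So $\phi^{-1}$ contracts no divisor. It follows that $\Cl(X)_\RR$ is the quotient of $\Cl(Y)_\RR=V$ by the classes of the divisors contracted by $\phi$.

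On the other hand, $V\to N^1(X)$ is injective. Indeed, if $x|_X=0$, then $\pm x\in\overline{\Mov}(\Yg)$ by \eqref{eq:open}, and this cone contains no line. We obtain
\[
\dim V\leq\dim N^1(X)\leq\dim\Pic(X)_\RR\leq\dim\Cl(X)_\RR\leq\dim V,
\]
so equality holds throughout. The first equality gives $V\cong N^1(X)$, and the third says that $X$ is $\QQ$-factorial. The last says that $\phi$ contracts no divisor, because a prime divisor has nonzero class in $V$.
\end{proof}

Each model therefore defines a linear automorphism
\[
w_\cX\colon V\to V,\qquad w_\cX(x)=\phi_*^{-1}(x|_X).
\]
It need not be the identity, since $\Phi$ may be undefined along a divisor of $Y$. The reflections of \cite{Lut24} are of this kind.

\begin{lemma}\label{lem:w}
Let $\cX$ and $\cX'$ be models.
\begin{enumerate}
\item $w_\cX$ maps $V_\ZZ$ into $V_\ZZ$, and maps classes effective on $\Yg$ to classes effective on $Y$.
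\item If $x$ is nef on $\cX$, then $w_{\cX'}(x)-w_\cX(x)$ is effective on $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A line bundle on $\Yg$ is represented by a Weil divisor $D$ on $\cX$ that does not contain $X$. If the line bundle has a nonzero section, we can take $D\geq0$. Since $X$ is a Cartier divisor, $\cX$ is smooth along the smooth locus of $X$. As $X$ is normal, $D|_X$ is an integral Weil divisor, and it is effective if $D$ is.

(2) Represent $x$ by an $\RR$-divisor $D$ on $\cX$ not containing $X$, with strict transform $D'$ on $\cX'$. Let $\cW$ be a common resolution of $\cY$, $\cX$ and $\cX'$, with morphisms $p$ to $\cX$ and $p'$ to $\cX'$. Then $E=p'^*D'-p^*D$ is $p'$-exceptional and $-E$ is $p'$-nef. So $E\geq0$ by the negativity lemma \cite[Lemma 3.6.2]{BCHM}. The strict transform $W\subset\cW$ of $Y$ is not a component of $E$, hence $E|_W\geq 0$. Since $\phi$ and $\phi'$ are SQMs, the pushforward of $E|_W$ to $Y$ has class $w_{\cX'}(x)-w_\cX(x)$.
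\end{proof}

\subsection{Running the minimal model program}
Let $P\colon\cX\to\bar\cX$ be the birational contraction of an $x$-negative extremal ray on a model. If $P$ is divisorial, the exceptional divisor is not a fiber, since fibers are numerically trivial over $T$. It therefore dominates $T$, and $x$-negative curves cover a divisor in $X^\gen$ and a divisor in $X$. Consequently:
\begin{equation}\label{eq:small}
\text{if $x\in M(\Yg)$ or $w_\cX(x)\in M(Y)$, then $P$ is small, and its flip $\cX^+$ is a model.}
\end{equation}

\begin{proposition}\label{prop:exist}
Every $x\in M(\Yg)$ is nef on a model $\cX$ with $w_\cX(x)\in\Mov^+(Y)$. If $n=3$ and $x\in A(\Yg)$, we can arrange that $\Yg\dashrightarrow X^\gen$ and $\phi\colon Y\dashrightarrow X$ are isomorphisms and that $w_\cX(x)\in\Nef^+(Y)$.
\end{proposition}
\begin{proof}
Run the $x$-MMP on $\cY$. By \eqref{eq:small} it consists of flips. It ends with a model $\cX$ on which $x$ is nef and $x|_X\in\Nef^+(X)$. This proves the first claim.

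For the second claim we show by induction that each flip $\cX\dashrightarrow\cX^+$ induces isomorphisms of generic and of central fibers. Let $P\colon\cX\to\bar\cX$ be the contraction. As $x$ is ample on $X^\gen$, the locus $\Exc(P)$ lies in finitely many fibers. So the generic fiber is unchanged, and we may assume that $\Exc(P)$ has a component in $X$.

Then $P$ contracts a rational curve in $X$, with normalization $\nu\colon\PP^1\to X$. Near $X\cong Y$ the variety $\cX$ is a smooth fourfold with trivial canonical class, so Mori's estimate \cite[II.1.2]{Kol96} gives
\[
\dim_{[\nu]}\Hom(\PP^1,\cX)\geq\chi(\nu^*T_\cX)=4>\dim\Aut(\PP^1).
\]
Hence the curve moves in $\cX$. Its deformations are contracted by $P$, so they remain in $\Exc(P)$, and thus in $X$. Therefore the contracted curves cover a divisor of the threefold $X$.

By Lemma~\ref{lem:central}, $X\dashrightarrow X^+$ is an SQM. Let $a$ be the strict transform on $X$ of an ample class on $X^+$. Being movable, $a$ is nonnegative on some contracted curve. All contracted curves in $X$ span the same ray of $N_1(X)$, because $V\to N^1(X)$ is surjective. So $a$ is nef over $\bar\cX$, and $X\dashrightarrow X^+$ is an isomorphism by Lemma~\ref{lem:ample}.
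\end{proof}

\begin{proposition}\label{prop:lift}
Let $\cX$ be a model, and suppose that $w_\cX(x)\in M(Y)$. Then $x\in M(\Yg)$, and $x$ is nef on a model $\cX'$ with $w_{\cX'}=w_\cX$.
\end{proposition}
\begin{proof}
Write $w=w_\cX$. Assume first that $x$ is big on $\Yg$, and run the $x$-MMP on $\cX$. By \eqref{eq:small} the first contraction $P$ is small, and $\cU=\cX\setminus\Exc(P)$ is also an open subset of the flip $\cX^+$. Since $x|_X$ is movable, $\cU$ meets every prime divisor of $X$. Since $X\dashrightarrow X^+$ is an SQM, it also meets every prime divisor of $X^+$. The restriction of a divisor to either central fiber can thus be computed on $\cU$, so $w_{\cX^+}=w$. Repeating this, we reach a model $\cX'$ with $w_{\cX'}=w$ on which $x$ is nef. Intersection numbers are constant in flat families, so
\[
\vol_{\Yg}(x)=(x|_{X'^{\gen}})^n=(x|_{X'})^n=\vol_Y(w(x)).
\]

We now show that the bigness assumption always holds. On the convex open set $w^{-1}(M(Y))$, the function $\vol_{\Yg}(x)/\vol_Y(w(x))$ is continuous \cite[Corollary 2.2.45]{Laz04}. It equals $1$ where $x$ is big on $\Yg$, and $0$ elsewhere. The set contains the relatively ample classes of $\cX$, so the function is identically $1$.

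By \eqref{eq:open}, the open set $w^{-1}(M(Y))$ now lies in $\overline{\Mov}(\Yg)$, and hence in $M(\Yg)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fold}}
Fix an ample line bundle $H$ on $Y$, and put $\deg x=x\cdot H^{n-1}$. The degree is integral on $V_\ZZ$ and positive on nonzero effective classes of $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
For $x\in M(\Yg)$ we set $f(x)=w_\cX(x)$, where $\cX$ is any model on which $x$ is nef. By Lemma~\ref{lem:w}(2), every model $\cX'$ satisfies
\begin{equation}\label{eq:min}
\deg w_{\cX'}(x)\geq\deg w_\cX(x),\quad\text{with equality only if }w_{\cX'}(x)=w_\cX(x).
\end{equation}
So $f(x)$ does not depend on the choice of $\cX$. Proposition~\ref{prop:exist} shows that $f$ is defined on all of $M(\Yg)$, takes values in $\Mov^+(Y)$, and satisfies (4). Property (1) is Proposition~\ref{prop:lift} for $\cX=\cY$.

(2) Since $\cY$ is smooth and $K_\cY$ is nef over $T$, the map $\Theta$ is an isomorphism in codimension one \cite[3.52--3.54]{KM98}. So it is a model, and $\theta\in\PsAut(Y)$ by Lemma~\ref{lem:central}. If $x$ is nef on the model $\Phi$, then $\Theta_*x$ is nef on the model $\Phi\circ\Theta^{-1}$, which induces $\phi\circ\theta^{-1}$ on central fibers. Hence
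\[
f(\Theta_*x)=\theta_*\phi_*^{-1}\big((\Phi_*x)|_X\big)=\theta_*f(x).
\]

(3) Let $v_1,\dots,v_m\in V_\ZZ$ generate $\Pi$. They are limits of classes effective on $\Yg$. By Lemma~\ref{lem:w}(1), each model therefore gives a vector
\[
\big(\deg w_\cX(v_1),\dots,\deg w_\cX(v_m)\big)\in\ZZ_{\geq0}^m.
\]
A subset of $\ZZ_{\geq0}^m$ has only finitely many minimal elements for the componentwise order (Dickson's lemma). Choose maps $w_1,\dots,w_r$ among the $w_\cX$ which realize the minimal vectors. Then for every model $\cX$ there is an $l$ with $\deg w_l\leq\deg w_\cX$ on $\Pi$. The rational polyhedral cones
\[
\Pi_k=\{x\in\Pi\mid\deg w_k(x)\leq\deg w_l(x)\text{ for }l=1,\dots,r\}
\]
cover $\Pi$. For $x\in\Pi_k\cap M(\Yg)$ we have $\deg w_k(x)\leq\deg f(x)$, so $w_k(x)=f(x)$ by \eqref{eq:min}.
\end{proof}

\section{Marked models and the deformation space}\label{sec:marked}
\begin{definition}
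A \emph{marked model} is a model $\cX$ together with an isomorphism $\iota\colon X\to Y$. Its \emph{specialization map} is
\[
\sigma\colon V\to V,\qquad\sigma(x)=\iota_*(x|_X)=(\iota\circ\phi)_*\,w_\cX(x).
\]
\end{definition}
A marked model is smooth over a neighbourhood of $0$, so it defines a deformation of $Y$ over the analytic germ $(T,0)$.

\begin{proposition}\label{prop:finite}
The marked models define only finitely many isomorphism classes of deformations of $Y$ over $(T,0)$.
\end{proposition}
\begin{proof}
In any deformation of $Y$, we identify the cohomology of nearby fibers with that of $Y$ by parallel transport. Write $\langle\,,\rangle$ for the cup product pairing on $H^n(Y)$, and $C$ for the Weil operator of $Y$, which acts on $H^{p,q}(Y)$ by $i^{p-q}$. Let $L\subset H^n(Y,\QQ)$ be the smallest subspace such that $L_\CC\supset H^{n,0}(Y_t)$ for all $t\neq0$ sufficiently close to $0$. These data do not depend on a model.

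Given a marked model $\cX$, choose a common resolution $p\colon\cW\to\cY$, $q\colon\cW\to\cX$. Over a small punctured disc around $0$, the family $\cW$ is smooth and $p_t$, $q_t$ are birational. The maps
\[
q_{t*}\,p_t^*\colon H^n(Y_t,\ZZ)\to H^n(X_t,\ZZ)
\]
are locally constant in $t$, so they define a single endomorphism $u$ of $H^n(Y,\ZZ)$. It respects the Hodge filtrations for $t\neq0$, and by continuity for $t=0$. Hence $uC=Cu$.

Let $a\in H^{n,0}(Y_t)$ with $t\neq0$. Holomorphic $n$-forms are birational invariants, so $p_t^*a=q_t^*a'$ for some $a'\in H^{n,0}(X_t)$, and then $a'=ua$. In particular
\begin{equation}\label{eq:period}
H^{n,0}(X_t)=u\,H^{n,0}(Y_t).
\end{equation}
Moreover,
\begin{equation}\label{eq:isometry}
\langle ua,ub\rangle=\langle a,b\rangle\ \text{ for all }b\in H^n(Y,\CC),\qquad\text{and}\qquad c_1(H)\cup ua=0.
\end{equation}
The first identity is the projection formula: $\langle a',q_{t*}p_t^*b\rangle=\langle q_t^*a',p_t^*b\rangle=\langle p_t^*a,p_t^*b\rangle$. The second holds by type, since $H^2(X_t,\CC)=H^{1,1}(X_t)$. Both are linear conditions on $a$ defined over $\QQ$, so \eqref{eq:isometry} holds for all $a\in L$.

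Fix a basis $a_1,\dots,a_s$ of $L$ consisting of integral classes. By \eqref{eq:isometry}, each $ua_i$ is an integral class in the primitive cohomology of $(Y,H)$, and
\[
\langle ua_i,Cua_i\rangle=\langle ua_i,uCa_i\rangle=\langle a_i,Ca_i\rangle.
\]
By the Hodge--Riemann relations \cite[Theorem 6.32]{Voi02}, the form $b\mapsto\langle b,Cb\rangle$ is definite on the primitive part of $H^n(Y,\RR)$. It takes a given value at finitely many lattice points, so there are finitely many possibilities for $u|_L$.

By \eqref{eq:period}, $u|_L$ determines the period map $t\mapsto H^{n,0}(X_t)$. The period map $\Def(Y)\to\PP(H^n(Y,\CC))$ of the Kuranishi family is an embedding of germs, by the infinitesimal Torelli theorem \cite[Theorem 10.27]{Voi02}. Hence $u|_L$ determines the classifying map $(T,0)\to\Def(Y)$, and with it the deformation.
\end{proof}

\begin{lemma}\label{lem:algebraic}
Suppose that two marked models $\cX$ and $\cX'$ define isomorphic deformations of $Y$. Then there is an isomorphism $\Psi\colon X^\gen\to X'^{\gen}$ such that
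\[
\sigma=\sigma'\circ\gamma_*,\qquad\text{where}\quad\gamma=\Phi'^{-1}\circ\Psi\circ\Phi\in\PsAut(\Yg).
\]
\end{lemma}
\begin{proof}
The scheme $\Isom_T(\cX,\cX')$ is open in a relative Hilbert scheme, so it is locally of finite type over $T$. By assumption it has a local analytic section through the point $\iota'^{-1}\circ\iota$ over $0$. This point therefore lies on an irreducible curve dominating $T$. Normalizing the curve, we get a nonconstant map of smooth pointed curves $(T',0')\to(T,0)$ and an isomorphism $\Psi\colon\cX_{T'}\to\cX'_{T'}$ which equals $\iota'^{-1}\circ\iota$ over $0'$. Embed $\CC(T')$ in $\bar K$ over $K$, and define $\gamma$ as in the statement.

Let $x\in V_\ZZ$. The class $x$ on $\cX_{T'}$ and the class $\gamma_*x$ on $\cX'_{T'}$ correspond under $\Psi$ on the generic fibers. Near $0'$ both families are smooth with integral fibers, so a line bundle on the generic fiber determines its restriction to the central fiber. Hence the two classes also correspond over $0'$, that is, $\iota_*(x|_X)=\iota'_*\big((\gamma_*x)|_{X'}\big)$.
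\end{proof}

\section{The cone conjecture in families}\label{sec:cone}
\subsection{Looijenga's criterion}
Let $\cC\subset V$ be an open convex cone whose closure $\bar\cC$ contains no line. Let $\cC^+$ be the convex hull of the rational points of $\bar\cC$.

\begin{theorem}[{\cite[Proposition-Definition 4.1, Application 4.14, Corollary 4.15]{Loo14}}]\label{thm:looijenga}
A subgroup $\Gamma\subset\GL(V_\ZZ)$ preserving $\cC$ has a rational polyhedral fundamental domain in $\cC^+$ if and only if $\cC\subset\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi\subset\bar\cC$. In this case $\Gamma$ is finitely generated.
\end{theorem}

\subsection{Comparison with the generic fiber}
\begin{theorem}\label{thm:local}
The movable cone conjecture holds for $Y$ if and only if it holds for $\Yg$. If $n=3$, the same is true of the nef cone conjecture.
\end{theorem}
\begin{proof}
We treat the two cases together. Put $(\cC,G)=(M(Y),\PsAut(Y))$ in the movable case and $(\cC,G)=(A(Y),\Aut(Y))$ in the nef case, and define $(\cC^\gen,G^\gen)$ in the same way for $\Yg$. By Theorem~\ref{thm:fold} and \eqref{eq:open}, we have $\cC\subset\cC^\gen$ and $f(\cC^\gen)\subset\cC^+$.

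\smallskip
\emph{From $\Yg$ to $Y$.} Let $\Pi$ be a rational polyhedral fundamental domain for $G^\gen$. The image of $G^\gen$ in $\GL(V)$ is finitely generated by Theorem~\ref{thm:looijenga}. After a finite base change, we may thus assume that each of its elements is induced by a birational self-map of $\cY$ over $T$. Apply Theorem~\ref{thm:fold}(3) to this family, and consider the rational polyhedral cone
\[
\Pi'=\sum_{k\,:\,\Pi_k\cap\cC^\gen\neq\emptyset}w_k(\Pi_k)\ \supset\ f(\Pi\cap\cC^\gen).
\]
For each $k$ in the sum, $\Pi_k\cap\cC^\gen$ is dense in $\Pi_k$ by convexity. Hence $\Pi'\subset\bar\cC$.

Given $x\in\cC$, choose a birational self-map $\Theta$ of $\cY$ over $T$ with $\Theta_*x\in\Pi\cap\cC^\gen$. By Theorem~\ref{thm:fold}(1) and (2),
\[
\theta_*x=\theta_*f(x)=f(\Theta_*x)\in\Pi'.
\]
In the nef case $\theta$ sends an ample class to a nef class, so it is an automorphism by Lemma~\ref{lem:ample}. In both cases $\theta\in G$. Thus $\cC\subset G\cdot\Pi'$, and Theorem~\ref{thm:looijenga} gives the conjecture for $Y$.

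\smallskip
\emph{From $Y$ to $\Yg$.} Let $\Sigma$ be the set of specialization maps of marked models. In the nef case, we only allow those marked models for which $\Yg\dashrightarrow X^\gen$ is an isomorphism. Each $\sigma\in\Sigma$ is a rational linear automorphism of $V$, and
\begin{equation}\label{eq:inside}
\sigma^{-1}(\bar\cC)\subset\overline{\cC^\gen}.
\end{equation}
This follows from Proposition~\ref{prop:lift} in the movable case and from \eqref{eq:open} in the nef case. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:algebraic}, there are $\sigma_1,\dots,\sigma_N\in\Sigma$ with
\begin{equation}\label{eq:cosets}
\Sigma\subset\sigma_1G^\gen\cup\dots\cup\sigma_NG^\gen.
\end{equation}
Note that in the nef case the map $\gamma$ of Lemma~\ref{lem:algebraic} is a composite of isomorphisms, so it does lie in $\Aut(\Yg)$.

Let $\Pi$ be a rational polyhedral fundamental domain for $G$ in $\cC^+$, and let $x\in\cC^\gen$. Take the model $\cX$ of Proposition~\ref{prop:exist}. Since $w_\cX(x)\in\cC^+$, there is $g\in G$ with $g_*w_\cX(x)\in\Pi$. We claim that $g_*w_\cX\in\Sigma$. In the nef case, we mark $\cX$ by $g\circ\phi^{-1}$. In the movable case, choose $y\in V$ such that $g_*w_\cX(y)$ is ample on $Y$. By Proposition~\ref{prop:lift}, $y$ is nef on a model $\cX'$ with $w_{\cX'}=w_\cX$. The SQM $g\circ\phi'^{-1}\colon X'\dashrightarrow Y$ sends the nef class $y|_{X'}$ to an ample class. It is an isomorphism by Lemma~\ref{lem:ample}, and we use it to mark $\cX'$. In both cases the specialization map is $g_*w_\cX$, as claimed.

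So every $x\in\cC^\gen$ lies in $\sigma^{-1}(\Pi)$ for some $\sigma\in\Sigma$. By \eqref{eq:cosets},
\[
\cC^\gen\subset G^\gen\cdot\big(\sigma_1^{-1}(\Pi)+\dots+\sigma_N^{-1}(\Pi)\big).
\]
The cone in parentheses is rational polyhedral, and it lies in $\overline{\cC^\gen}$ by \eqref{eq:inside}. Theorem~\ref{thm:looijenga} gives the conjecture for $\Yg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:curves} and~\ref{lem:pic}, we may assume that $Y$ and $Y'$ are closed fibers of a family $\cY\to T$ as above. By Theorem~\ref{thm:local}, the conjecture for either of them is equivalent to the conjecture for $\Yg$.
\end{proof}

\begin{remark}
The hypothesis $n=3$ enters only once, in Proposition~\ref{prop:exist}, where a curve that moves must cover a divisor. We make no claim about the nef cone conjecture for $n\geq4$.
\end{remark}

\section{An example}
The degeneration used in \cite[Section 7]{Lut24} for threefolds can now be used in any dimension. It recovers the following statement; see \cite{CO15} for general hypersurfaces and \cite{Wan22} for a direct approach.

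\begin{corollary}
Let $n\geq3$. Every smooth hypersurface of multidegree $(2,\dots,2)$ in $(\PP^1)^{n+1}$ satisfies the movable cone conjecture.
\end{corollary}
\begin{proof}
These hypersurfaces form a connected family of Calabi--Yau manifolds, so by Theorem~\ref{thm:main} it is enough to treat one of them. Let $[s_i:t_i]$ be coordinates on the $i$-th factor, and let $Y$ be cut out by a general multilinear form in the pairs $(s_i^2,t_i^2)$. It is smooth by Bertini's theorem. By the Lefschetz theorem, the nef classes $H_1,\dots,H_{n+1}$ pulled back from the factors form a basis of $N^1(Y)$.

For each $i$, write the equation as $F_is_i^2+G_it_i^2=0$. The divisor $\{F_i=G_i=0\}\times\PP^1$ of $Y$ is covered by curves $\ell_i$ with $H_k\cdot\ell_i=\delta_{ik}$. A movable class therefore has nonnegative coordinates. So $\overline{\Mov}(Y)$ is the rational polyhedral cone spanned by the $H_i$, and Theorem~\ref{thm:looijenga} applies.
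\end{proof}

\end{document}
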